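\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Tdb}{\mathbb{T}}
\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\LG}{\mathcal{L}G}
\newcommand{\RG}{\mathcal{R}G}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isometric and almost isometric Fourier multipliers]{Isometric and almost isometric Fourier multipliers on non-commutative $L^p$-spaces}
\author{Claude}
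\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an arbitrary locally compact group and let $0<p\neq2<\infty$. We prove that a Fourier multiplier on $L^p(\LG)$ is an isometry if and only if its symbol is a continuous character times a constant of modulus one. This removes both the positivity and the surjectivity assumption from a theorem of Kriegler, Le Merdy and Zadeh. We also settle the case $p=2$, which they left open, and determine all separating Fourier multipliers. For $1<p\neq2<\infty$, we show that the symbol of any contractive multiplier is almost multiplicative where its modulus is close to one, with an error of optimal order that is independent of $G$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Parrott \cite{Par} and Strichartz \cite{St}, the only isometries of $L^p(\Gamma)$ that commute with translations, for a locally compact abelian group $\Gamma$ and $p\neq2$, are the translations multiplied by constants of modulus one. In terms of the dual group $G=\widehat\Gamma$, the symbol of such an operator is $c\chi$, where $c$ lies in the unit circle $\Tdb$ and $\chi$ is a continuous character of $G$. This formulation makes sense for any locally compact group $G$, once $L^p(\Gamma)$ is replaced by the non-commutative $L^p$-space of the group von Neumann algebra $\LG$. We write $M_{\phi,p}$ for the Fourier multiplier on $L^p(\LG)$ with symbol $\phi\in L^\infty(G)$.

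Arhancet, Kriegler, Le Merdy and Zadeh \cite{AKLZ} proved the corresponding theorem for unimodular $G$ and $1\le p\neq2<\infty$. They also characterized the multipliers that are separating, that is, preserve disjointness. Their proof rests on Yeadon's factorization \cite{Yea}, which requires a trace. For general $G$, Kriegler, Le Merdy and Zadeh \cite[Theorem 5.3]{KLZ} showed that $\phi$ is a character if $1<p\neq2<\infty$ and $M_{\phi,p}$ is a \emph{positive onto} isometry. They showed that surjectivity is automatic for $p\ge2$, treated onto isometries for $p=1$, and treated $p=2$ under an assumption on $2\times2$ matrices. They left open whether surjectivity is needed for $p<2$, and whether positivity alone suffices for $p=2$.

Our main result, Theorem \ref{main}, holds for every locally compact group and every $0<p<\infty$. It says that
\[
M_{\phi,p}\ \text{is separating}\quad\Longleftrightarrow\quad
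\phi=c\chi\ \text{with $c\in\Cdb$ and $\chi$ a continuous character}.
\]
Consequently, for $p\neq2$, \emph{the isometric Fourier multipliers are exactly those with symbol $c\chi$, $|c|=1$}. For $p=2$, the positive isometric ones are exactly those with symbol $\chi$. This answers both questions above. The case $p=\infty$ is already in \cite[Remark 6.2]{KLZ}.

Section \ref{S2} fixes the framework. In Section \ref{S3} we show that a separating map $T$ between arbitrary non-commutative $L^p$-spaces satisfies an identity of the form
\[
T(xa+ax)=J_\ell(x)T(a)+T(a)J_r(x).
\]
For positive onto isometries such an identity is deduced in \cite[Lemma 5.2]{KLZ} from Sherman's theorem \cite{Sh1}. Our proof is direct. In particular it needs no classification of non-surjective isometries, a problem left open in \cite{Sh2}. The idea of testing the identity on the left regular representation comes from \cite{AKLZ,KLZ}. In Section \ref{S4} we turn it into a relation between bounded operators on $L^2(G)$, which can be solved with no prior regularity of $\phi$.

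Section \ref{S5} is concerned with multipliers that are only contractive. For $1<p\neq2<\infty$ and $\norm{M_{\phi,p}}\le1$, Theorem \ref{ineq} gives
\begin{equation}\label{krein}
\bigl|\phi(s)\phi(rs^{-1}t)-\phi(r)\phi(t)\bigr|
\le C_p\bigl(3-|\phi(r)|-|\phi(s)|-|\phi(t)|\bigr)
\end{equation}
for almost all $r,s,t\in G$, where $C_p$ depends only on $p$. This is an $L^p$-analogue of the classical inequality $|u(rt)-u(r)u(t)|^2\le(1-|u(r)|^2)(1-|u(t)|^2)$ for normalized positive definite functions $u$. No complete boundedness is assumed.

Section \ref{S6} contains three applications. First, we describe the multipliers whose symbol attains the operator norm in modulus. For abelian groups these were studied by Shapiro \cite{Sha}, Benyamini and Lin \cite{BL} and Hare \cite{Hare}. Second, we show that non-zero idempotent multipliers of norm close to one come from open cosets; see \cite{FR,MP} for completely bounded multipliers of the Fourier algebra. Third, for amenable $G$, we show that almost isometric onto multipliers are close to multiples of characters, at a linear rate.

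\section{Non-commutative $L^p$-spaces and their Fourier multipliers}\label{S2}

\subsection{The spaces $L^p(\LG)$}
For a von Neumann algebra $M$ and $0<p<\infty$, let $L^p(M)$ be Haagerup's space \cite{Terp0}. We use H\"older's inequality, polar decompositions, the functional $\Tr$ on $L^1(M)$, and the fact that $L^p(M)$ is spanned by its positive cone. The left and right supports of $a\in L^p(M)$ are denoted by $s_\ell(a)$ and $s_r(a)$.

Two elements $a,b$ are \emph{disjoint} if $a^*b=ab^*=0$. In that case $\norm{a+b}_p^p=\norm a_p^p+\norm b_p^p$. A bounded linear map is \emph{separating} if it preserves disjointness. Raynaud and Xu \cite{RX} proved that for $0<p\neq2<\infty$,
\begin{equation}\label{clark}
\norm{a+b}_p^p+\norm{a-b}_p^p=2\norm a_p^p+2\norm b_p^p
\quad\Longleftrightarrow\quad a,b\text{ are disjoint}.
\end{equation}

Let $G$ be a locally compact group with unit $e$, left Haar measure $dt$ and modular function $\Delta$. As in \cite{KLZ}, $L^\infty(G)=L^1(G)^*$. Throughout, ``a.e.'' means locally almost everywhere, and Fubini's theorem is applied on products of compact sets. The operator of multiplication by $\phi\in L^\infty(G)$ on $L^2(G)$ is denoted by $m_\phi$, and $\Delta$ also stands for multiplication by $\Delta$. The regular representations
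\[
[\lambda(s)\xi](t)=\xi(s^{-1}t),\qquad[\rho(s)\xi](t)=\Delta(s)^{1/2}\xi(ts)
\]
generate $\LG$ and $\RG=(\LG)'$. We put $\lambda(f)=\int f(t)\lambda(t)\,dt$ and $f^*(t)=\Delta(t)^{-1}\overline{f(t^{-1})}$.

We realize $L^p(\LG)$ as the Connes--Hilsum space associated with the Plancherel weight of $\RG$ \cite{Hil,Terp2}. It consists of the closed densely defined operators $a=u|a|$ on $L^2(G)$ with $u\in\LG$ and $|a|^p\in L^1(\LG)$; we use this description for $p<1$ as well. The identification with Haagerup's space is $a\mapsto d^{1/p}\otimes a$, up to a fixed unitary, where $d$ is a fixed positive injective operator on $L^2(\mathbb R)$ \cite[Section 11.3]{Hiai}. Testing on elementary tensors shows that sums and products in these spaces extend the algebraic sums and products of operators on $L^2(G)$. In particular, two elements of $L^p(\LG)$ that agree on a dense subspace of $L^2(G)$ are equal.

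\subsection{Dense subspaces}
Let $\Hc$ be the space of compactly supported elements of $L^2(G)$. It is a core for every power of $\Delta$. For $f\in\Hc$, let $j_p(f)$ be the element of $L^p(\LG)$ that extends $\lambda(f)\Delta^{1/p}$, when there is one. Evaluation on $\Hc$ gives $j_p(f)j_q(g)=j_r(f\star\Delta^{1/p}g)$ for $1/r=1/p+1/q$, and
\begin{equation}\label{transl}
\lambda(s)j_p(f)=j_p(\lambda(s)f),\qquad
j_p(f)\lambda(s)=\Delta(s)^{\frac1p-\frac12}j_p(\rho(s^{-1})f).
\end{equation}

For $p\ge2$, the following facts are known \cite[Theorems 3.2 and 4.5]{Terp2}; see also \cite[Section 2.3]{KLZ}. The element $j_p(f)$ exists for all $f\in\Hc$ and is the closure of $\lambda(f)\Delta^{1/p}$, so that $j_p(f)^*=j_p(\Delta^{1/p}f^*)$. The space $j_p(\Hc)$ is dense in $L^p(\LG)$, and
\begin{equation}\label{HY}
\norm{j_p(f)}_p\le\norm f_{p'},\qquad 1/p+1/p'=1.
\end{equation}
Finally, $j_2$ extends to a unitary from $L^2(G)$ onto $L^2(\LG)$.

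For $0<p<\infty$, put $n=\max(2,\lceil2/p\rceil)$ and let $\Dc_p$ be the span of the convolution products of $n$ elements of $\Hc$. This space is dense in $L^2(G)$. It is invariant under $\lambda(G)$, under $\rho(G)$, and under multiplication by continuous homomorphisms $G\to\Cdb\setminus\{0\}$. Every element of $L^p(\LG)$ is a product of $n$ elements of $L^{np}(\LG)$. Hence $j_p$ is defined on $\Dc_p$, and $j_p(\Dc_p)$ is dense in $L^p(\LG)$.

\subsection{Bounded Fourier multipliers}
\begin{definition}
Let $0<p<\infty$. A function $\phi\in L^\infty(G)$ is a bounded Fourier multiplier on $L^p(\LG)$ if there is a bounded operator $M_{\phi,p}$ on this space such that
\[
M_{\phi,p}(j_p(f))=j_p(\phi f),\qquad f\in\Dc_p.
\]
We call $\phi$ contractive if $\norm{M_{\phi,p}}\le1$.
\end{definition}

For $p\ge1$ we have $\Dc_p=\Hc\star\Hc$, and this is the notion used in \cite{KLZ}, by Remark 3.2 there.

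Let $\chi$ be a continuous character. Conjugation by $m_\chi$ sends $\lambda(s)$ to $\chi(s)\lambda(s)$ and $\rho(s)$ to $\overline{\chi(s)}\rho(s)$. It fixes $\Delta$ and preserves the Plancherel weights. Therefore
\begin{equation}\label{char}
M_{\chi,p}(a)=m_\chi a\,m_\chi^*
\end{equation}
is a positive separating onto isometry of $L^p(\LG)$, for every $p$. For $\chi=\Delta^{it}$ we obtain the modular group $\sigma_t(a)=\Delta^{it}a\Delta^{-it}$. It commutes with every $M_{\phi,p}$, as one checks on $j_p(\Dc_p)$.

\section{A module property of separating maps}\label{S3}

In this section $M$ and $N$ are arbitrary von Neumann algebras and $0<p<\infty$. We fix a bounded linear map $T\colon L^p(M)\to L^p(N)$ such that
\begin{equation}\label{possep}
T(a)\text{ and }T(b)\text{ are disjoint whenever }a,b\ge0\text{ and }ab=0.
\end{equation}
For a projection $P\in M$, put
\[
J_\ell(P)=\bigvee_{a\in PL^p(M)P}s_\ell(T(a)),\qquad
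J_r(P)=\bigvee_{a\in PL^p(M)P}s_r(T(a)).
\]
Support projections are used in a similar way in \cite{Yea,JRS}. In \cite{JRS}, $2\times2$ matrices are available because $T$ is assumed to be a $2$-isometry. Here we find them inside $L^p(M)$.

\begin{lemma}\label{corner}
Let $P,Q\in M$ be orthogonal projections. Then $J_\ell(P)J_\ell(Q)=0$ and $J_\ell(P+Q)=J_\ell(P)+J_\ell(Q)$, and the same holds for $J_r$. Moreover, for all $b\in PL^p(M)Q$,
\begin{equation}\label{offdiag}
T(b)\in J_\ell(P)L^p(N)J_r(Q)+J_\ell(Q)L^p(N)J_r(P).
\end{equation}
\end{lemma}

\begin{proof}
The corners $PL^p(M)P$ and $QL^p(M)Q$ are spanned by their positive elements, so orthogonality follows from \eqref{possep}.

Let $b=vh$ be the polar decomposition of $b\in PL^p(M)Q$. Then $hv=0$ and $v^*vh=h$. For $z\in\Cdb$, consider the positive elements
\[
a_z=(v+z)h(v+z)^*,\qquad a_z'=(1-\bar zv)h(1-\bar zv)^*.
\]
Their product is zero, because
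\[
h(v+z)^*(1-\bar zv)h=h\bigl(v^*+\bar z(1-v^*v)-\bar z^2v\bigr)h=0.
\]
Put $t_{11}=T(vhv^*)$, $t_{12}=T(b)$, $t_{21}=T(b^*)$ and $t_{22}=T(h)$. Then
\begin{align*}
T(a_z)&=t_{11}+\bar zt_{12}+zt_{21}+|z|^2t_{22},\\
T(a_z')^*&=t_{22}^*-zt_{12}^*-\bar zt_{21}^*+|z|^2t_{11}^*.
\end{align*}
The products of these two expressions, in either order, are polynomials in $z,\bar z$ that vanish identically. The coefficients of $z\bar z$ give
\begin{equation}\label{zz}
\begin{split}
t_{12}^*t_{12}+t_{21}^*t_{21}&=t_{11}^*t_{11}+t_{22}^*t_{22},\\
t_{12}t_{12}^*+t_{21}t_{21}^*&=t_{11}t_{11}^*+t_{22}t_{22}^*.
\end{split}
\end{equation}
The coefficients of $\bar z$ and $z$ in $T(a_z')^*T(a_z)$ give, after taking an adjoint in the second case,
\begin{equation}\label{z}
t_{22}^*t_{12}=t_{21}^*t_{11},\qquad t_{11}^*t_{12}=t_{21}^*t_{22}.
\end{equation}

Let $\ell_i=s_\ell(t_{ii})$ and $r_i=s_r(t_{ii})$. We have $\ell_1\le J_\ell(P)$, $\ell_2\le J_\ell(Q)$, $r_1\le J_r(P)$ and $r_2\le J_r(Q)$. By \eqref{zz}, $t_{12}=(\ell_1+\ell_2)t_{12}(r_1+r_2)$. Multiplying the identities \eqref{z} on the right by $r_2$ and $r_1$ respectively, we get $\ell_2t_{12}r_2=0$ and $\ell_1t_{12}r_1=0$. Thus $t_{12}=\ell_1t_{12}r_2+\ell_2t_{12}r_1$, which proves \eqref{offdiag}.

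Additivity follows by splitting $(P+Q)L^p(M)(P+Q)$ into its four corners.
\end{proof}

On the projections of an abelian von Neumann subalgebra of $M$, the maps $J_\ell$ and $J_r$ are therefore finitely additive projection valued measures. They extend to linear contractions on that subalgebra, first on simple elements and then by uniform approximation. This defines $J_\ell(x)$ and $J_r(x)$ for each normal $x\in M$, independently of the abelian subalgebra containing $x$.

\begin{proposition}\label{module}
For every normal $x\in M$ and every $a\in L^p(M)$,
\begin{equation}\label{mod}
T(xa+ax)=J_\ell(x)T(a)+T(a)J_r(x).
\end{equation}
If $M=N$ and $\sigma$ is a $*$-automorphism of $M$ whose action on $L^p(M)$ commutes with $T$, then $J_r(\sigma(x))=\sigma(J_r(x))$.
\end{proposition}

\begin{proof}
By linearity and continuity we may assume that $x=P$ is a projection. Put $Q=1-P$. Both sides of \eqref{mod} equal $2T(a)$ if $a\in PL^p(M)P$, and both vanish if $a\in QL^p(M)Q$. On the two remaining corners both sides equal $T(a)$, by \eqref{offdiag}. The last assertion holds because $\sigma$ maps $PL^p(M)P$ onto $\sigma(P)L^p(M)\sigma(P)$ and $s_r(\sigma(a))=\sigma(s_r(a))$.
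\end{proof}

\section{A characterization of isometric Fourier multipliers}\label{S4}

We prove the main theorem after solving an operator equation on $L^2(G)$. For this we need the diagonal part of a sum of weighted translations.

Let $\Ec$ be the linear span of the operators $\lambda(r)\rho(t)m_\gamma$, with $r,t\in G$ and $\gamma\in L^\infty(G)$. For $\xi,\eta\in C_c(G)$,
\[
\bigl(\lambda(r)\rho(t)m_\gamma\xi\,\big|\,\eta\bigr)
=\Delta(t)^{-1/2}\int_G\gamma(h)\xi(h)\overline{\eta(rht^{-1})}\,dh.
\]
Thus each $Y\in\Ec$ has a kernel that is a Radon measure on $G\times G$. This measure is determined by $Y$. Restricting it to the diagonal gives a well-defined linear map $D\colon\Ec\to L^\infty(G)$ with
\begin{equation}\label{diag}
D\bigl(\lambda(r)\rho(t)m_\gamma\bigr)=\Delta(t)^{-1/2}\,\gamma\,1_{\{h\,:\,rh=ht\}}.
\end{equation}
From this formula,
\[
D(\lambda(g)Y\lambda(g)^*)=D(Y)(g^{-1}\cdot),\qquad D(\rho(g)Y\rho(g)^*)=D(Y)(\cdot\,g).
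\]
An element of $L^\infty(G)$ invariant under all left translations, or under all right translations, is constant. Hence
\begin{equation}\label{const}
D(Y)\text{ is constant if }Y\in\Ec\cap\LG\text{ or }Y\in\Ec\cap\RG.
\end{equation}

\begin{lemma}\label{equation}
Let $\phi\in L^\infty(G)$ and let $\omega\colon G\to(0,\infty)$ be a continuous homomorphism. Assume that for each $s\in G$ there are contractions $A_s\in\LG$ and $B_s\in\RG$ such that
\begin{equation}\label{eq}
m_\phi\bigl(\lambda(s)+\omega(s)\rho(s^{-1})\bigr)=\bigl(A_s+\omega(s)B_s\bigr)m_\phi.
\end{equation}
Then $\phi$ is a.e.\ equal to a scalar multiple of a continuous character.
\end{lemma}

\begin{proof}
We may assume that $\phi\neq0$. Apply \eqref{eq} to a non-negative $\xi\in L^2(G)$. Since $\lambda(s)\xi$ and $\rho(s^{-1})\xi$ are both non-negative, we obtain
\[
\max\bigl\{\norm{\phi(s\,\cdot)\xi}_2,\ \omega(s)\norm{\phi(\cdot\,s)\xi}_2\bigr\}
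\le(1+\omega(s))\norm{\phi\xi}_2.
\]
So $|\phi(s\,\cdot)|\le2|\phi|$ if $\omega(s)\le1$, and $|\phi(\cdot\,s)|\le2|\phi|$ if $\omega(s)\ge1$. As $\omega(gh^{-1})=\omega(h^{-1}g)$, Fubini's theorem gives $|\phi(g)|\le2|\phi(h)|$ for a.e.\ $(g,h)$. Therefore $1/\phi\in L^\infty(G)$.

Fix $s\in G$, let $Z$ be its centralizer, and put
\[
\alpha(h)=\frac{\phi(sh)}{\phi(h)},\qquad\beta(h)=\frac{\phi(hs)}{\phi(h)}.
\]
These functions agree on $Z$. We claim that $\alpha$ is a constant of modulus one.

Suppose that $\alpha$ equals a constant $z$ on a set $\Omega=s\Omega$ that is not locally null. Then $\phi(s^n\cdot)=z^n\phi$ on $\Omega$ for all $n\geq1$. Since $|\phi|$ is bounded above and below, $|z|=1$. The same remark applies to $\beta$ if $\Omega=\Omega s$.

By \eqref{eq},
\[
X:=\lambda(s)m_\alpha+\omega(s)\rho(s^{-1})m_\beta=A_s+\omega(s)B_s.
\]
For $r\in G$, the operator $\lambda(s)^*\bigl(X-\lambda(r)X\lambda(r)^*\bigr)$ thus lies in $\Ec\cap\LG$. Write $\alpha_r=\alpha(r^{-1}\cdot)$, $\beta_r=\beta(r^{-1}\cdot)$ and $\kappa=\omega(s)\Delta(s)^{1/2}>0$. By \eqref{diag} and \eqref{const},
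\begin{equation}\label{key}
\alpha-1_Z(r)\,\alpha_r+\kappa\,1_Z\,(\beta-\beta_r)\quad\text{is constant}.
\end{equation}

Suppose first that $Z=G$. Then $\alpha=\beta$, so $\alpha-\alpha_r$ is a constant $k_r$. Since $\alpha-\alpha_{r^n}=nk_r$ and $\alpha$ is bounded, $k_r=0$. This holds for every $r$, so $\alpha$ is constant. Its modulus is one by the remark above.

Suppose now that $Z\neq G$ and choose $r\notin Z$. Let $\alpha_0$ be the constant in \eqref{key}. Then $\alpha=\alpha_0$ on the non-empty open set $G\setminus Z$, so $|\alpha_0|=1$. Similarly, $\rho(s)\bigl(X-\rho(r)X\rho(r)^*\bigr)$ lies in $\Ec\cap\RG$, and its diagonal part equals $\omega(s)\beta$ on $G\setminus Z$. Hence $\beta$ equals a constant $\beta_0\in\Tdb$ on $G\setminus Z$. If $Z$ is locally null, the claim is proved. Otherwise, since $r^{-1}Z\subset G\setminus Z$, \eqref{key} gives
\[
(1+\kappa)\alpha=\alpha_0+\kappa\beta_0\quad\text{on }Z.
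\]
Thus $\alpha$ is constant on $Z$, and so it has modulus one there. Equality in the triangle inequality forces $\alpha_0=\beta_0$, and $\alpha=\alpha_0$ on $Z$. The claim follows.

We have found $\chi\colon G\to\Tdb$ with $\phi(s\,\cdot)=\chi(s)\phi$ for all $s$. Clearly $\chi$ is a homomorphism. It is continuous because translation is $w^*$-continuous on $L^\infty(G)$. Finally $\phi\overline\chi$ is left invariant, hence constant.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a locally compact group, let $0<p<\infty$ and let $\phi\in L^\infty(G)$ be a bounded Fourier multiplier on $L^p(\LG)$. The following are equivalent.
\begin{itemize}
\item[(i)] $M_{\phi,p}$ maps disjoint positive elements to disjoint elements.
\item[(ii)] $M_{\phi,p}$ is separating.
\item[(iii)] $\phi=c\chi$ a.e., for some $c\in\Cdb$ and some continuous character $\chi$.
\end{itemize}
\end{theorem}

\begin{proof}
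The implication (iii)$\Rightarrow$(ii) follows from \eqref{char}, and (ii)$\Rightarrow$(i) is trivial.

Assume (i). We apply Proposition \ref{module} to $T=M_{\phi,p}$ and $x=\lambda(s)$. Consider the contractions $A=J_\ell(\lambda(s))$ and $B=J_r(\lambda(s))$ of $\LG$. Since $T$ commutes with $\sigma_t$ and $\sigma_t(\lambda(s))=\Delta(s)^{it}\lambda(s)$, we have $\Delta^{it}B\Delta^{-it}=\Delta(s)^{it}B$ for all real $t$. By the spectral theorem, $B$ preserves the domain of $\Delta^\theta$ for each real $\theta$, and on this domain
\begin{equation}\label{eig}
\Delta^\theta B=\Delta(s)^\theta B\Delta^\theta.
\end{equation}

Put $\omega=\Delta^{\frac1p-\frac12}$. For $f\in\Dc_p$, let
\[
f'=\phi\cdot\bigl(\lambda(s)f+\omega(s)\rho(s^{-1})f\bigr).
\]
By \eqref{transl}, the identity \eqref{mod} with $a=j_p(f)$ reads
\[
j_p(f')=A\,j_p(\phi f)+j_p(\phi f)B.
\]
Evaluate it at $\Delta^{-1/p}\xi$, where $\xi\in\Hc$. Using \eqref{eig} with $\theta=1/p$, we obtain an identity between bounded operators,
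\[
\lambda(f')=A\lambda(\phi f)+\Delta(s)^{1/p}\lambda(\phi f)B.
\]
Now evaluate this at $\Delta^{1/2}\xi$ and use \eqref{eig} with $\theta=1/2$. This gives
\begin{equation}\label{L2}
j_2(f')=A\,j_2(\phi f)+\omega(s)\,j_2(\phi f)B\quad\text{in }L^2(\LG).
\end{equation}

Define contractions $A_s$ and $B_s$ on $L^2(G)$ by $j_2(A_s\xi)=Aj_2(\xi)$ and $j_2(B_s\xi)=j_2(\xi)B$. By \eqref{transl} with $p=2$, $A_s$ commutes with $\rho(G)$ and $B_s$ commutes with $\lambda(G)$. Hence $A_s\in\LG$ and $B_s\in\RG$. As $\Dc_p$ is dense in $L^2(G)$, \eqref{L2} yields \eqref{eq}. Lemma \ref{equation} gives (iii).
\end{proof}

\begin{corollary}\label{isom}
Let $G$ be a locally compact group and let $\phi\in L^\infty(G)$.
\begin{itemize}
\item[(1)] For $0<p\neq2<\infty$, $\phi$ defines an isometry of $L^p(\LG)$ if and only if $\phi=c\chi$ a.e., with $c\in\Tdb$ and $\chi$ a continuous character.
\item[(2)] For $0<p<\infty$, including $p=2$, $\phi$ defines a positive isometry of $L^p(\LG)$ if and only if it is a.e.\ equal to a continuous character.
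\end{itemize}
In both cases the isometry is onto.
\end{corollary}

\begin{proof}
Sufficiency and surjectivity follow from \eqref{char}. For $p\neq2$, an isometry is separating by \eqref{clark}. For $p=2$, positive elements $a,b$ are disjoint if and only if $\Tr(ab)=\norm{a^{1/2}b^{1/2}}_2^2$ vanishes. A positive isometry of $L^2(\LG)$ preserves inner products, so it satisfies condition (i) of Theorem \ref{main}. In all cases $M_{\phi,p}=cM_{\chi,p}$. This forces $|c|=1$, and $c=1$ if the map is positive.
\end{proof}

Positivity cannot be omitted for $p=2$, since every symbol of modulus one defines a unitary on $L^2(\LG)$.

\section{An inequality for contractive Fourier multipliers}\label{S5}

The aim of this section is Theorem \ref{ineq}. Until that statement we assume that $2<p<\infty$. Let $A(G)$ be the Fourier algebra \cite{Eym}. We use the following facts.
\begin{itemize}
\item[(a)] For a bounded multiplier $\phi$, we have $M_{\phi,p}j_p(f)=j_p(\phi f)$ for all $f\in\Hc$ \cite[Remark 3.4]{KLZ}. Hence products of contractive multipliers are contractive. So are their left and right translates, by \eqref{transl}.
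\item[(b)] A symbol $\phi$ is contractive on $L^p(\LG)$ if and only if it is contractive on $L^{p'}(\LG)$, and then $\norm\phi_\infty\le1$ \cite[Corollary 4.6]{KLZ}.
\item[(c)] If $u$ is continuous and positive definite, then $\norm{M_{u,p}}\le u(e)$, by \cite[Proposition 4.2]{DCH} and \cite[Corollary 4.2]{KLZ}. By the Jordan decomposition, $\norm{M_{u,p}}\le2\norm u_{A(G)}$ for all $u\in A(G)$.
\end{itemize}

Our first lemma is known \cite{BL,Hare}. We include the short proof.

\begin{lemma}\label{circle}
If $m\colon\Zdb\to\Cdb$ is a contractive multiplier on $L^p(\Tdb)$ and $m(0)=m(1)=1$, then $m\equiv1$.
\end{lemma}

\begin{proof}
The multiplier fixes $v=1+tz$, for $0<t<1$. By uniqueness of norming functionals, its adjoint fixes $|v|^{p-2}v=(1+tz)^{p/2}(1+t\bar z)^{p/2-1}$. The coefficient of $\bar z$ in this function is $(p/2-1)t+O(t^3)$, which is non-zero for small $t$. Hence $m(-1)=1$. The result follows by induction, on translating and reflecting $m$.
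\end{proof}

\begin{lemma}\label{flat}
Let $T$ be a contraction on $L^p(M)$ and let $a,b\in L^p(M)$ be disjoint. If $T(a)\ge0$ and $\norm{T(a)}_p=\norm a_p$, then $T(a)T(b)=0$.
\end{lemma}

\begin{proof}
We may assume that $\norm a_p=1$. Put $a'=T(a)$ and $b'=T(b)$. For $t>0$, the average of the two operators $(a'\pm tb')(a'\pm tb')^*$ is $(a')^2+t^2b'b'^*$. Pairing it with $(a')^{p-2}$, which has norm one in $L^{p/(p-2)}(M)$, we get
\[
1+t^2\,\Tr\bigl((a')^{p-2}b'b'^*\bigr)\le\max_\pm\norm{a'\pm tb'}_p^2
\le\bigl(1+t^p\norm b_p^p\bigr)^{2/p}.
\]
Since $p>2$, letting $t\to0$ shows that $(a')^{(p-2)/2}b'=0$. Hence $a'b'=0$.
\end{proof}

Call a function \emph{regular} if it is a contractive multiplier on $L^p(\LG)$ and coincides near each point of $G$ with an element of $A(G)$. We now construct approximate eigenvectors for regular multipliers. Almost invariant elements localized near $e$ are also the main tool in the restriction theorems of \cite{CPPR}.

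\begin{lemma}\label{test}
Let $\phi$ be regular, let $s\in G$, let $F\subset G$ be finite and let $\varepsilon>0$. There is a positive $h\in L^p(\LG)$ of norm one such that
\begin{itemize}
\item[(1)] $\norm{\lambda(s)h-h\lambda(s)}_p\le\varepsilon$;
\item[(2)] $\norm{M_{\phi,p}(h\lambda(g))-\phi(g)h\lambda(g)}_p\le\varepsilon$ for $g\in F$;
\item[(3)] $\norm{h+zh\lambda(g)}_p\ge1-\varepsilon$ for $g\in F\setminus\{e\}$ and $z\in\Cdb$.
\end{itemize}
\end{lemma}

\begin{proof}
Say that $h$ is supported in $V\subset G$ if $h=j_p(f)$ for some $f\in\Hc$ supported in $V$.

Near a point $g$, the function $\phi-\phi(g)$ coincides with some $w\in A(G)$ vanishing at $g$. By \cite[(4.11)]{Eym}, $w$ is a limit in $A(G)$ of functions vanishing near $g$. By (a), (c) and \eqref{transl}, property (2) thus holds for every $h$ of norm one supported in a small enough neighborhood $V$ of $e$.

Choose a positive definite $u\in A(G)$ with $u(e)=1$ that vanishes near each point of $F\setminus\{e\}$. After shrinking $V$, the same argument gives $\norm{M_{u,p}h-h}_p\le\varepsilon$, and we also have $M_{u,p}(h\lambda(g))=0$ for $g\in F\setminus\{e\}$. Since $M_{u,p}$ is a contraction, (3) follows.

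It remains to find a positive $h$ of norm one, supported in $V$, that satisfies (1). Choose $n$ with $2n^{-1/p}\le\varepsilon$. Let $h_0=j_{2p}(k)^*j_{2p}(k)$, where $k\in C_c(G)$ is non-zero, and put $h_i=\lambda(s)^ih_0\lambda(s)^{-i}$. If $k$ is supported close enough to $e$, then $H=h_0+\dots+h_{n-1}$ is supported in $V$. We have $\norm{\lambda(s)H-H\lambda(s)}_p=\norm{h_n-h_0}_p\le2\norm{h_0}_p$. Moreover $\norm H_p^p\ge n\norm{h_0}_p^p$, since $\norm\cdot_p^p$ is superadditive on positive elements \cite[Section 5]{FK}. So $h=H/\norm H_p$ has the required properties.
\end{proof}

The next proof uses Raynaud's theorem \cite{Ray}. Given von Neumann algebras $M_n$ and an ultrafilter $\Uc$, there is a von Neumann algebra $\Mc$, containing the $C^*$-ultraproduct $\prod_\Uc M_n$ as a unital subalgebra, such that $\prod_\Uc L^p(M_n)=L^p(\Mc)$ isometrically. This identification respects positivity and the left and right actions of $\prod_\Uc M_n$. (Ultraproducts are corners of the ultrapower of $\bigoplus_nM_n$, so the version for ultrapowers suffices.)

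\begin{proposition}\label{qual}
For each $\varepsilon>0$ there is $\delta>0$, depending only on $p$ and $\varepsilon$, with the following property. If $\phi$ is regular on a locally compact group $G$ and $|\phi(e)|,|\phi(s)|\ge1-\delta$, then
\[
|\phi(e)\phi(sg)-\phi(s)\phi(g)|\le\varepsilon,\qquad g\in G.
\]
\end{proposition}

\begin{proof}
Otherwise there are groups $G_n$, regular functions $\phi_n$ and points $s_n,g_n\in G_n$ for which the inequality fails, although $|\phi_n(e)|\to1$ and $|\phi_n(s_n)|\to1$. Multiplying by constants of modulus one, we may assume that $\phi_n(e)\to1$.

Fix a free ultrafilter $\Uc$. Let $\Gamma$ be the subgroup of the algebraic ultraproduct $\prod_\Uc G_n$ generated by $s=(s_n)$ and $g=(g_n)$, and put $\psi(\gamma)=\lim_\Uc\phi_n(\gamma_n)$ for $\gamma\in\Gamma$. Then $\psi(e)=1$ and $\zeta:=\psi(s)\in\Tdb$. We will reach a contradiction by showing that $\psi(sg)=\zeta\psi(g)$.

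Let $h_n$ be given by Lemma \ref{test} for $\phi_n$ and $s_n$, with error $1/n$, and with $F$ the set of words of length at most $n$ in $s_n^{\pm1},g_n^{\pm1}$. Apply Raynaud's theorem to the algebras $\mathcal LG_n$. We obtain a contraction $T=(M_{\phi_n,p})$ on $L^p(\Mc)$, a positive element $h=(h_n)$ of norm one, and a unitary representation $U_\gamma=(\lambda(\gamma_n))$ of $\Gamma$ in $\Mc$. With $U=U_s$, they satisfy
\[
Uh=hU,\qquad T(hU_\gamma)=\psi(\gamma)hU_\gamma.
\]
By property (3) of the lemma, $hU_\gamma$ and $hU_{\gamma'}$ are linearly independent whenever $\gamma\neq\gamma'$.

\smallskip
\emph{Step 1: the action of $T$ on functions of $U$.}
Define a probability measure $\mu$ on $\Tdb$ by $\int v\,d\mu=\Tr(h^pv(U))$. As $h$ commutes with $U$, we have $\norm{hv(U)}_p=\norm v_{L^p(\mu)}$ for every bounded Borel function $v$.

Let $v=\sum c_kz^k$ be a trigonometric polynomial and put $\tilde v=\sum c_k\psi(s^k)z^k$. For each $z\in\Tdb$ we have $T(hv(zU))=h\tilde v(zU)$. Integrating the $p$-th powers of the norms over $z$ gives $\norm{\tilde v}_{L^p(\Tdb)}\le\norm v_{L^p(\Tdb)}$. Lemma \ref{circle}, applied to $k\mapsto\bar\zeta^k\psi(s^k)$, shows that $\psi(s^k)=\zeta^k$. Hence
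\begin{equation}\label{rot}
T(hv(U))=hv(\zeta U)
\end{equation}
for all $v\in C(\Tdb)$. Since $T$ is a contraction, the image of $\mu$ under rotation by $\zeta$ is dominated by $\mu$. Both are probability measures, so they are equal. By density in $L^p(\mu)$, \eqref{rot} holds for all bounded Borel $v$, and $T$ preserves the norm of $hv(U)$.

\smallskip
\emph{Step 2: a quadratic identity.}
For a Borel set $\Omega\subset\Tdb$, put $P=1_\Omega(U)$ and $P'=1_\Omega(\zeta U)$. Every $b\in PL^p(\Mc)P$ is disjoint from $h(1-P)$. By Step 1 and Lemma \ref{flat},
\begin{equation}\label{local}
h(1-P')T(b)=0.
\end{equation}

Let $v=\sum_jz_j1_{\Omega_j}$, where $(\Omega_j)$ is a finite Borel partition of $\Tdb$. Put $x=v(U)$ and $y=v(\zeta U)$. We claim that
\begin{equation}\label{quad}
h\bigl[\,y^2T(b)-yT(xb+bx)+T(xbx)\,\bigr]=0,\qquad b\in L^p(\Mc).
\end{equation}
It suffices to consider $b=1_{\Omega_j}(U)\,b\,1_{\Omega_k}(U)$. The left side is then $h(y-z_j)(y-z_k)T(b)$. The factor $(y-z_j)(y-z_k)$ commutes with $h$ and is annihilated by $1_{\Omega_j\cup\Omega_k}(\zeta U)$. So the claim follows from \eqref{local} with $\Omega=\Omega_j\cup\Omega_k$. By uniform approximation, \eqref{quad} also holds for $x=U$ and $y=\zeta U$.

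\smallskip
\emph{Step 3: conclusion.}
Take $b=hU_\gamma$ in the last identity. Since $h$ and $h^2$ have the same support, we obtain
\[
\bigl(\zeta^2\psi(\gamma)-\zeta\psi(s\gamma)\bigr)hU_{s^2\gamma}
+\bigl(\psi(s\gamma s)-\zeta\psi(\gamma s)\bigr)hU_{s\gamma s}=0.
\]
If $sg\neq gs$, take $\gamma=g$. Linear independence gives $\psi(sg)=\zeta\psi(g)$. If $sg=gs$, take $\gamma=s^kg$ for $k\in\Zdb$. We find that the bounded sequence $\bar\zeta^k\psi(s^kg)$ has vanishing second differences. It is therefore constant, and again $\psi(sg)=\zeta\psi(g)$.
\end{proof}

\begin{theorem}\label{ineq}
Let $1<p\neq2<\infty$. There are a constant $C_p$ and, for each $\varepsilon>0$, a number $\delta(p,\varepsilon)>0$, such that the following holds for every locally compact group $G$ and every contractive Fourier multiplier $\phi$ on $L^p(\LG)$.
\begin{itemize}
\item[(1)] Inequality \eqref{krein} holds for a.e.\ $(r,s,t)\in G^3$.
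\item[(2)] We have $|\phi(s)\phi(rs^{-1}t)-\phi(r)\phi(t)|\le\varepsilon$ for a.e.\ $(r,s,t)$ such that $|\phi(r)|,|\phi(s)|>1-\delta(p,\varepsilon)$.
\end{itemize}
If $\phi$ is continuous, ``a.e.'' may be replaced by ``all''.
\end{theorem}

\begin{proof}
By (b) we may assume that $p>2$. Suppose first that $\phi$ is regular. Replacing $\phi$ by $\phi(\cdot\,s)$ and $r,t$ by $rs^{-1},ts^{-1}$, we reduce to the case $s=e$. Then (2) is Proposition \ref{qual}.

To prove (1), let $\delta_0\le1/2$ be given by that proposition for $\varepsilon=1/8$. Put $\eta=3-|\phi(r)|-|\phi(e)|-|\phi(t)|$. If $\eta>\delta_0$, then \eqref{krein} is trivial with $C_p=2/\delta_0$. Otherwise put
\[
w=\frac{\phi(e)\phi(rt)}{\phi(r)\phi(t)}
\]
and let $n\ge1$ be an integer with $n\eta\le\delta_0$. For $1\le k\le n$, the function $\phi^k$ is regular, and its modulus at $r$, $e$ and $t$ is at least $1-k\eta\ge1-\delta_0\ge1/2$. Proposition \ref{qual} gives $|w^k-1|\le1/2$. Hence $|1+w+\dots+w^{n-1}|\ge n/2$, and
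\[
|w-1|=\frac{|w^n-1|}{|1+w+\dots+w^{n-1}|}\le\frac1n.
\]
Taking $n$ as large as allowed, or letting $n\to\infty$ if $\eta=0$, we get $|w-1|\le2\eta/\delta_0$. This proves (1) with $C_p=2/\delta_0$.

Now let $\phi$ be any contractive multiplier, and let $k\in C_c(G)$ be non-negative with integral one. By \eqref{HY},
\[
j_p\bigl((k\star\phi)f\bigr)=\int_Gk(r)\,j_p\bigl(\phi(r^{-1}\cdot)f\bigr)\,dr,\qquad f\in\Hc.
\]
So $k\star\phi$ is contractive, by (a). On a given compact set it coincides with $k\star(\phi1_L)$ for a large compact $L$, and this is a coefficient of $\lambda$. Thus $k\star\phi$ is regular.

Given a compact $K\subset G$, we can choose a sequence of such functions that converges to $\phi$ a.e.\ on $K\cup KK^{-1}K$. The preimage of a null set under $(r,s,t)\mapsto rs^{-1}t$ is null in $K^3$. Hence (1) and (2) pass to the limit a.e.\ on $K^3$. The last assertion follows because non-empty open sets have positive measure.
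\end{proof}

\section{Extremal, idempotent and almost isometric multipliers}\label{S6}

We now draw three consequences of Theorem \ref{ineq}. Throughout, $1<p\neq2<\infty$. The first shows that a contractive symbol of modulus one on a set of positive measure is, on a whole open coset, a translate of a character times a constant.

\begin{corollary}\label{extremal}
Let $\phi$ be a contractive Fourier multiplier on $L^p(\LG)$ and let $E=\{|\phi|=1\}$.
\begin{itemize}
\item[(1)] If $\phi$ is continuous and $E\neq\emptyset$, then $E$ is a right coset of a closed subgroup $H$. Moreover, there is a continuous character $\chi$ of $H$ such that $\phi(ht)=\chi(h)\phi(t)$ for all $h\in H$ and $t\in G$.
\item[(2)] If $E$ is not locally null, then $\phi$ is a.e.\ equal to a continuous function, for which $H$ is open.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{ineq}(2),
\begin{equation}\label{exact}
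\phi(t)=\overline{\phi(r)}\,\phi(s)\,\phi(rs^{-1}t)
\end{equation}
for a.e.\ $(r,s,t)\in E\times E\times G$, and for all such triples if $\phi$ is continuous. In the latter case $EE^{-1}E\subset E$. So, for fixed $s\in E$, the set $H=Es^{-1}$ is a closed subgroup, and $\chi(h)=\phi(hs)\overline{\phi(s)}$ has the required property.

For (2), average \eqref{exact} over $(r,s)\in K^2$, where $K\subset E$ is compact and has positive measure. This writes $\phi$ as $k\star\phi$ with $k\in L^1(G)$, which is a continuous function. Finally, a closed subgroup that is not locally null is open.
\end{proof}

\begin{corollary}\label{idem}
There is $\varepsilon_p>0$ such that the following holds for every locally compact group $G$. If $\phi=1_F$ is a non-zero Fourier multiplier with $\norm{M_{\phi,p}}<1+\varepsilon_p$, then $F$ is a coset of an open subgroup, up to a locally null set, and $\norm{M_{\phi,p}}=1$.
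\end{corollary}

\begin{proof}
Let $\varepsilon_p=\min\{1,\delta(p,1/8)\}$ and $\nu=\norm{M_{\phi,p}}\in[1,2)$. Theorem \ref{ineq}(2), applied to $\phi/\nu$, gives
\[
|1_F(rs^{-1}t)-1_F(t)|\le\nu^2/8<1
\]
for a.e.\ $(r,s,t)\in F\times F\times G$. Hence \eqref{exact} holds with $F$ in place of $E$. The same averaging shows that $1_F$ is a.e.\ equal to a continuous function, so we may take $F$ open and closed. Then $FF^{-1}F\subset F$, and $F$ is a coset of an open subgroup. The indicator function of an open subgroup is positive definite, so $\nu=1$ by facts (a)--(c) of Section \ref{S5}.
\end{proof}

The last result is a stable form of Corollary \ref{isom}. Its proof combines \eqref{krein} with the usual averaging argument for approximate representations of amenable groups, as in \cite{Kaz}.

\begin{corollary}\label{stable}
There is a constant $C_p'$ such that the following holds. Let $G$ be amenable, let $0\le\delta<1$, and let $\phi$ be a contractive Fourier multiplier on $L^p(\LG)$ with $|\phi|\ge1-\delta$ a.e. Then
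\[
\norm{\phi-c\chi}_\infty\le C_p'\,\delta
\]
for some $c\in\Tdb$ and some continuous character $\chi$. The assumption $|\phi|\geq1-\delta$ is satisfied if
\begin{equation}\label{almost}
(1-\delta)\norm a_p\le\norm{M_{\phi,p}(a)}_p\le\norm a_p,\qquad a\in L^p(\LG),
\end{equation}
and either $p>2$ or $M_{\phi,p}$ is onto.
\end{corollary}

\begin{proof}
Put $\eta=(3C_p+4)\delta$. We may assume that $\eta\le1/100$, since otherwise the estimate is trivial for $C_p'$ large. Let $u=\phi/|\phi|$ and $u_g(t)=u(gt)\overline{u(t)}$. Taking $r=gs$ in \eqref{krein}, we get $|u_g(t)-u_g(s)|\le\eta$ for a.e.\ $(g,s,t)$.

Fix a probability density $k\in C_c(G)$ and put $\theta(g)=\int ku_g$. The map $g\mapsto u_g$ is $w^*$-continuous, so $\theta$ is continuous. For the same reason, the inequality $\norm{u_g-\theta(g)}_\infty\le\eta$, which holds for a.e.\ $g$, holds for all $g$. We can therefore write $u_g=\exp(ib_g)$, where $b_g\in L^\infty(G)$ takes its values in a real interval of length at most $3\eta$.

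Since $u_{gg'}=u_g(g'\cdot)\,u_{g'}$, the function $b_{gg'}-b_g(g'\cdot)-b_{g'}$ takes its values in $2\pi\Zdb$. Its oscillation is at most $9\eta$, so it is constant. If $\mathfrak m$ is a left invariant mean on $L^\infty(G)$, it follows that $\chi(g)=\exp(i\,\mathfrak m(b_g))$ is a homomorphism. It satisfies $\norm{u_g-\chi(g)}_\infty\le3\eta$, hence $|\chi-\theta|\le4\eta$. As $\theta(e)=1$, we have $|\chi-1|\le1/2$ near $e$. For a homomorphism into $\Tdb$, this implies continuity.

The function $v=u\overline\chi$ satisfies $\norm{v(g\,\cdot)-v}_\infty\le3\eta$ for all $g$. By Fubini's theorem, $\norm{v-c}_\infty\le3\eta$ for some $c\in\Tdb$. Thus $\norm{\phi-c\chi}_\infty\le3\eta+\delta$.

Now assume \eqref{almost} with $p>2$. If $|\phi|\le\tau<1-\delta$ on a compact set $K$ of positive measure, then \eqref{HY} gives
\[
(1-\delta)^n\norm{j_p(1_K)}_p\le\norm{j_p(\phi^n1_K)}_p\le\tau^n\norm{1_K}_{p'}
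\]
for all $n$, which is impossible. If $p<2$ and $M_{\phi,p}$ is onto, its adjoint satisfies \eqref{almost} on $L^{p'}(\LG)$. This adjoint is the multiplier with symbol $t\mapsto\phi(t^{-1})$ \cite[Proposition 3.5]{KLZ}, so the previous case applies.
\end{proof}

\begin{remark}
The linear rates in \eqref{krein} and in Corollary \ref{stable} cannot be improved. On $G=\Zdb/2\Zdb$, let $\phi(0)=(1+\delta)^{-1}$ and $\phi(1)=e^{i\delta}(1+\delta)^{-1}$. This symbol is contractive for all $p\ge1$, and $|\phi|\ge1-\delta$. For $s=0$ and $r=t=1$, the left side of \eqref{krein} is equivalent to $2\delta$ as $\delta\to0$. It vanishes for multiples of characters, so the distance from $\phi$ to these is also of order $\delta$.
\end{remark}

Two questions about Corollary \ref{stable} are not settled here: whether amenability can be omitted, and whether surjectivity is needed in its last assertion when $p<2$ and $\delta>0$. For $\delta=0$, both assumptions are unnecessary by Corollary \ref{isom}.

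\end{document}
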